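\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newcommand{\V}{\mathbb V}
\newcommand{\Vg}{\mathbb V^{\mathrm{gen}}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Hypergeometric modules with nonabelian coefficients]
{Hypergeometric $\mathscr D^\dagger(\infty)$-modules with nonabelian coefficients
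and exponential sums on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We twist the $p$-adic hypergeometric $\mathscr D^\dagger(\infty)$-module of a reductive
group $G$ over $\mathbb F_q$ by an arbitrary representation $\sigma$ of $G(\mathbb F_q)$.
Suppose that the Newton polytope is large compared with the roots seen by $\sigma$; this is
no condition if $\sigma$ is trivial. Then, in every characteristic, the twisted module is an
overconvergent $F$-isocrystal on the whole nondegenerate locus, and its rank is $\dim\sigma$
times the untwisted rank. Under a weaker condition, convolution with the exponential of a
nondegenerate Laurent polynomial is exact, and the volume bound for the scalar exponential
sum holds, with the same constant, for the operator norm of every twisted sum. An example
shows that these conditions cannot be omitted.

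\noindent\textbf{Key words:} arithmetic $\mathscr D$-module, Lang isogeny, Fourier transformation.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$ with $q$ elements, a nontrivial additive
character $\psi$ of $k$, a connected reductive group $G$ over $k$, and representations
$\rho_j:G\to\mathrm{GL}(V_j)$ $(j=1,\dots,N)$ over $k$. A point $A=(A_j)$ of
$\V=\prod_j\mathrm{End}(V_j)$ defines the Laurent polynomial
$f_A(g)=\sum_j\Tr(A_j\rho_j(g))$. On a torus, the exponential sum of $f_A$ is usually
twisted by a multiplicative character. Here we allow any representation $\sigma$ of the
finite group $G(k)$. We study the matrix
\[\Hyp(A,\sigma):=\sum_{g\in G(k)}\psi(f_A(g))\,\sigma(g)\]
and the analogous twist of the hypergeometric $\mathscr D^\dagger(\infty)$-module.

For tori, see \cite{AS,DL} for the sums and \cite{FLWZ} for the isocrystals. For general $G$
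and trivial $\sigma$, Fu and Li \cite{FL} bound the sum in large characteristic by
$\ell$-adic methods. The main theorem of Li and Liu \cite{LL} says that, for almost all
primes, the untwisted module is an overconvergent isocrystal on the nondegenerate locus, of
rank at most the number $\Vol$ defined below. Fu, Li and Liu \cite{FLL} prove this at every
prime, provided that $G$ is split and the $\rho_j$ lift to characteristic $0$. Our theorems
contain these statements as the case of the trivial representation.

\subsection{Basic setting}\label{setting}
Let $d=\dim G$. Choose a maximal torus $T$ of $G_{\bar k}$, with character lattice $\Lambda$,
roots $R\supset R^+$, Weyl group $W$ and dominant chamber $\mathfrak C$. We regard $\V$ as an
algebra with the pairing $\langle A,B\rangle=\sum_j\Tr(A_jB_j)$, and write
$\PP=\V\cup\infty$ for its projective completion. As in \cite{LL}, we assume that
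\[\iota=(\rho_1,\dots,\rho_N):G\to\V\]
is quasi-finite. We do not assume that $G$ is split, or that the $\rho_j$ are irreducible or
liftable. Let $\Delta_\infty\subset\Lambda_{\mathbb R}$ be the convex hull of $0$ and the
weights of the $\rho_j$. It has nonempty interior. Put
\[\Vol:=d!\int_{\Delta_\infty\cap\mathfrak C}\prod_{\alpha\in R^+}
\frac{(\lambda,\alpha)^2}{(\rho,\alpha)^2}\,\mathrm d\lambda,\]
where $\rho$ is the half sum of the positive roots and $\Lambda$ has covolume $1$.

We also fix a connected semisimple normal $k$-subgroup $G_0\subset G$, which will act
trivially on all coefficients. Let $R'\subset R$ be the set of roots of $G/G_0$, and let
$G'\subset G_{\bar k}$ be the normal subgroup generated by the corresponding root subgroups.
The two main cases are $G_0=1$, where $R'=R$, and $G_0=G_{\mathrm{der}}$, where
$R'=\emptyset$.

\subsection{Coefficients and Fourier transformation}\label{formalism}
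For a quasi-projective variety $X$, let $D(X)$ be either the derived category of
overholonomic arithmetic $\mathscr D$-modules with $\overline{\mathbb Q}_p$-coefficients
\cite{AC,A1}, or $D^b_c(X,\Ql)$ with $\ell\ne p$. We use $\ell$-adic notation for the six
functors in both theories, so $f_*$ is the $f_+$ of \cite{LL}. Objects in the heart of the
holonomic, resp.\ perverse, t-structure are called \emph{modules}. An object on a smooth
variety is \emph{smooth} if its cohomology consists of overconvergent $F$-isocrystals,
resp.\ lisse sheaves. Let $\cL$ be the Dwork isocrystal, resp.\ Artin--Schreier sheaf, of
$\psi$, and put $\cL(\varphi)=\varphi^*\cL$. Besides base change, duality, and the projection
and K\"unneth formulas, we use three facts which hold in both theories.

\begin{enumerate}
\item[(F1)] If $a$ is affine, then $a_*$ is right t-exact and $a_!$ is left t-exact. If $a$
is also quasi-finite, both are t-exact (\cite[4.1]{BBD}, \cite[1.3.13]{AC}).
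\item[(F2)] The Fourier transformation
$\mathfrak F=\pr_{2!}(\pr_1^*(-)\otimes\cL(\langle\,,\rangle))[n]$ on $\A^n\times X$,
relative to $X$, is an equivalence. Up to a twist, its inverse is the transformation for
$\psi^{-1}$. The proof in \cite[1.2.2]{La} uses only the additivity of $\cL$ and
$H_c^*(\A^1,\cL)=0$. By (F1), $\mathfrak F$ is t-exact. By adjunction, it agrees with the
version defined by $\pr_{2*}$, which is the one used in \cite{LL}.
\item[(F3)] An object on a smooth variety is smooth if its pullback to every strictly
henselian trait has no vanishing cycles. For the $p$-adic case see \cite[\S3]{A2}.
\end{enumerate}

\subsection{Twisted hypergeometric modules}\label{twist}
Let $F$ be the Frobenius endomorphism of $G$. The Lang map $\wp(x)=x^{-1}F(x)$ makes $G$ a
$G(k)$-torsor over itself. So a representation $\sigma$ of $G(k)$ over
$\overline{\mathbb Q}$ gives a smooth object $E_\sigma$ of rank $\dim\sigma$ on $G$. For a
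torus we obtain the Kummer isocrystals. Define modules on $\V$ by
\[\Hyp_!(\sigma):=\mathfrak F(\iota_!E_\sigma[d]),\qquad
\Hyp_+(\sigma):=\mathfrak F(\iota_*E_\sigma[d]).\]
Up to a shift, the fiber of $\Hyp_!(\sigma)$ at $A$ is
$R\Gamma_c(G,E_\sigma\otimes\cL(f_A))$. The module $\Hyp_+(1)$ is the one in the main theorem
of \cite{LL}.

\subsection{Nondegeneracy}
For a face $\tau$ of $\Delta_\infty$, let $e(\tau)\in\V(\bar k)$ be the $T$-equivariant
projection onto the weight spaces with weight in $\tau$. Following \cite{FL}, call $A$
\emph{nondegenerate} if, whenever $0\notin\tau$, the function
\[f_{\tau,A}(g,h)=\langle A,\iota(g)e(\tau)\iota(h)\rangle\]
has no critical point on $(G\times G)_{\bar k}$. These $A$ form an open subset $\Vg$ of $\V$
(see \ref{arcs}). It is stable under $G\times G$ and under nonzero scalars.

Our main theorem is as follows.

\begin{thm}\label{main}
Let $p$ be any prime, and let $\sigma$ be a representation of $G(k)$ which is trivial on
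$G_0(k)$. Suppose that $cR'\subset\Delta_\infty$ for some real number $c>q/(q-1)$. Then the
restrictions of $\Hyp_!(\sigma)$ and $\Hyp_+(\sigma)$ to $\Vg$ are overconvergent
$F$-isocrystals, resp.\ lisse sheaves. Their rank is exactly $r\dim\sigma$, where $r$ is the
rank for the trivial representation, and
\[r\le d!\int_{\Delta_\infty\cap\mathfrak C}\prod_{\alpha\in R^+}
\frac{(\lambda,\alpha)^2}{(\rho,\alpha)^2}\,\mathrm d\lambda.\]
\end{thm}

For trivial $\sigma$, or for a torus, we can take $R'=\emptyset$, and there is no hypothesis.
The next theorem has a weaker hypothesis. It allows coefficients with arbitrary
singularities, and it gives an estimate in which $\dim\sigma$ does not appear.

\begin{thm}\label{second}
Let $p$ be any prime and let $A\in\Vg(k)$. Suppose that the interior of $\Delta_\infty$
contains a translate of $R'\cup\{0\}$.
\begin{enumerate}
\item[(i)] Let $\mathrm{act}:G\times X\to X$ be an action on a quasi-projective variety,
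trivial on $G_0$. Then the functor
$C_A(\mathcal E)=\mathrm{act}_!(\cL(f_A)\boxtimes\mathcal E)[d]$ on $D(X)$ is t-exact.
\item[(ii)] For every unitary representation $\sigma$ of $G(k)$ trivial on $G_0(k)$, the
operator norm satisfies
\[\Big\|\sum_{g\in G(k)}\psi(f_A(g))\sigma(g)\Big\|\le q^{d/2}\,\Vol.\]
\end{enumerate}
\end{thm}

Along the way we extend the rank bound to all fibers, degenerate or not.

\begin{thm}\label{betti}
For every prime $p$, every $A\in\V(\bar k)$ and every $j\geq0$, the $\ell$-adic cohomology
satisfies $\dim H_c^{d+j}(G_{\bar k},\cL(f_A))\le\binom dj\Vol$.
\end{thm}

\begin{rmk}
Take $G_0=1$. For a given almost simple group, the hypotheses of Theorems \ref{main} and
\ref{second} hold for all $q$ and all but finitely many polytopes. Theorem \ref{second}
applies to nondegenerate polynomials of degree $e$ in the matrix entries on $\mathrm{SL}_2$
if $e\ge3$, and on $\mathrm{GL}_n$ if $e>n$. The bounds are $2e^3q^{3/2}$ and
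$e^{n^2}q^{n^2/2}$. The exponent $d/2$ is optimal, since the norm in the regular
representation is at least $|G(k)|^{1/2}$.

Both theorems are false without a hypothesis on $\Delta_\infty$. The Appendix shows that in
Theorem \ref{second} one cannot replace $R'$ by $cR'$ for any $c<1/2$. We do not determine
the best threshold between $1/2$ and $1$, nor the best constant in (ii) for nonabelian $G$.
\end{rmk}

Section \ref{s1} bounds Betti numbers by comparison with characteristic $0$ and proves
Theorem \ref{betti}. Section \ref{s2} contains local calculations at infinity. We prove
Theorem \ref{main} in Section \ref{s3}, and the two parts of Theorem \ref{second} in Sections
\ref{s4} and \ref{s5}. The Appendix gives the counterexample.

\section{Characteristic $0$ case and specialization}\label{s1}

This section is $\ell$-adic, and $h^a_c$ denotes $\dim H^a_c$. The strategy of combining weak
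Lefschetz with specialization is that of Wan and Zhang \cite{WZ}, who obtain the bound
$2^d\Vol$ for the total Betti number on a torus.

\subsection{}\label{data}
Let $\mathcal O$ be the ring of Witt vectors of $\bar k$, embedded in $\C$. Let $X$ be a
smooth affine $\mathcal O$-scheme with geometrically connected fibers of dimension $n$, and
let $l=(l_1,\dots,l_s):X\to\A^s$ be quasi-finite. Let $L$, $L_{\bar k}$, $L_\C$ be the linear
spans of $1,l_1,\dots,l_s$ on $X$, $X_{\bar k}$, $X_\C$. Assume that there are a unit $\phi$
on $X_\C$ and vector fields $\partial_1,\dots,\partial_n$ trivializing the tangent bundle of
$X_\C$, such that
\[\partial_iL_\C\subset L_\C,\qquad\partial_i\phi\in\C\phi,\qquad
(l,\phi):X_\C\to\A^s\times\Gm\ \text{ is finite}.\]
Let $\deg L$ be the number of common zeros in $X_\C$ of $n$ general elements of $L_\C$.

\begin{lem}\label{euler}
Let $0\le j\le n$, let $h_0,\dots,h_j\in L_\C$ be general, and put
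$Z=\{h_1=\dots=h_j=0\}\subset X_\C$ and $Z_0=Z\cap\{h_0=0\}$. Then
$(-1)^{n-j}\chi(Z-Z_0)\le\binom nj\deg L$.
\end{lem}

\begin{proof}
We count the zeros of a logarithmic form, as in \cite{H}. By Bertini's theorem, $Z$ is a
smooth complete intersection. Choose a smooth compactification $\bar Z$, with simple normal
crossing boundary $B$, on which $l$ extends to a morphism to $\PP^s$. Let $H\subset\bar Z$ be
the pullback of the general hyperplane $h_0=0$. Then $B+H$ has simple normal crossings. Fix
an irrational number $\beta$, and put
\[\omega=\mathrm d\log h_0+\beta\,\mathrm d\log\phi\in\Gamma(\bar Z,\Omega^1(\log(B+H))).\]
The residue of $\omega$ along $H$ is $1$. Along a component of $B$ it is
$\ord h_0+\beta\ord\phi$. This is nonzero, because the properness of $(l,\phi)$ forces
$\ord h_0<0$ or $\ord\phi\ne0$. So $\omega$ has no zero on $B+H$. Its zero scheme is proper
and affine, hence finite. Its length is
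$c_{n-j}(\Omega^1(\log(B+H)))=(-1)^{n-j}\chi(Z-Z_0)$.

Introduce Lagrange multipliers $z_1,\dots,z_j$. The zero scheme becomes the subscheme of
$\{h_0\neq0\}\times\A^j$ defined by
\[h_1=\dots=h_j=0,\qquad\partial_ih_0+\beta\frac{\partial_i\phi}{\phi}h_0
+\sum_{a=1}^jz_a\partial_ih_a=0\quad(1\le i\le n).\]
Take a compactification $\bar X$ of $X_\C$ on which $l$ extends, and let $\mathcal M$ be the
pullback of $\mathcal O_{\PP^s}(1)$. On $\bar X\times\PP^j$, our equations are $j$ sections of
$\mathcal M$ and $n$ sections of $\mathcal M\boxtimes\mathcal O(1)$. These bundles are
globally generated. By \cite[Theorem 12.2]{Fu}, the total length of the isolated solutions is
at most the intersection number, which is $\binom nj(\mathcal M^n)=\binom nj\deg L$.
\end{proof}

Let $\cK$ be the derived direct image of $\Ql$ under $\Gm\hookrightarrow\A^1$. This is the
kernel used in \cite{W,FL} as a substitute for $\cL$. It is defined over $\mathcal O$,
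compatibly with base change, and it fits in a triangle
\begin{equation}\label{triangle}
\Ql\to\cK\to\delta_0(-1)[-1]\to .
\end{equation}

\begin{lem}[Deligne, see the appendix of \cite{Ka}]\label{lefschetz}
Let $Z$ be a closed local complete intersection of pure dimension $e$ in $X_{\bar k}$ or
$X_\C$, and let $\mathcal N$ be lisse on $Z$. For general $h$ in $L_{\bar k}$, resp.\ $L_\C$,
and $a>e$, we have
\[H^a_c(Z,\mathcal N\otimes h^*\cK)=0,\qquad
h_c^a(Z,\mathcal N)\le h_c^{a-2}(Z\cap\{h=0\},\mathcal N).\]
\end{lem}

\begin{proof}
The extension by zero $P$ of $l_!\mathcal N[e]$ to $\PP^s$ is perverse. Let $u$ be the
inclusion of the complement of a general hyperplane $H$. Then
$P\otimes u_*\Ql\cong u_*u^*P$. Indeed, this holds for the universal hyperplane, which is
locally a product over $\PP^s$, and generic base change \cite[Finitude 1.9]{SGA} applies. So
the first group is $H^{a-e}(\PP^s-H,P)$, which vanishes by (F1). The inequality follows from
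\eqref{triangle}.
\end{proof}

\begin{lem}\label{curve}
Let $Z$ be an affine local complete intersection of pure dimension $e$ over $\bar k$, and let
$f$ be a function on $Z$. For almost all $c\in\bar k$ we have
$h^e_c(Z,\cL(f))\le h_c^e(Z,(f-c)^*\cK)$.
\end{lem}

\begin{proof}
The complex $f_!\Ql[e]$ lies in perverse degrees $\ge0$. Let $M$ be its perverse cohomology
in degree $0$, and let $\varrho$ be the generic rank of $M$. Take $c$ at which $f_!\Ql$ is
lisse, and let $\cK_c$ be the translate of $\cK$ by $c$. By (F1), the two numbers to be
compared are $h^0_c(\A^1,M\otimes\cL)$ and $h^0_c(\A^1,M\otimes\cK_c)$. Both tensor products
are perverse, so their $H_c^a$ vanish for $a\ne0,1$.

Put $b=h_c^1(\A^1,M\otimes\cL)$. Generically, $M[-1]$ has $(\cL^{-1})^{\oplus b}$ as a
quotient. Tensoring with $\cL$ lowers the Swan conductor at $\infty$ of this quotient by $b$,
and raises that of the kernel by at most $\varrho-b$. The Grothendieck--Ogg--Shafarevich
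formula gives
\[h^0_c(M\otimes\cL)=\chi_c(M\otimes\cL)+b\le\chi_c(M)+\varrho
=\chi_c(M\otimes\cK_c)\le h^0_c(M\otimes\cK_c).\qedhere\]
\end{proof}

\begin{prop}\label{general}
In the situation of \ref{data}, we have $h_c^{n+j}(X_{\bar k},\cL(f))\le\binom nj\deg L$ for
all $f\in L_{\bar k}$ and $j\ge0$.
\end{prop}

\begin{proof}
We may assume that $e=n-j\ge0$. Apply Lemma \ref{lefschetz} $j$ times, and then Lemma
\ref{curve}. We obtain $h_1,\dots,h_j$ and $h_0=f-c$ in $L_{\bar k}$ such that
\[h_c^{n+j}(X_{\bar k},\cL(f))\le h_c^e(Z_{\bar k},\cL(f))\le h_c^e(Z_{\bar k},h_0^*\cK).\]
Here $Z_{\bar k}=\{h_1=\dots=h_j=0\}$ and $Z_{0,\bar k}=Z_{\bar k}\cap\{h_0=0\}$ have the
expected codimensions. The lifts of $(h_0,\dots,h_j)$ to $L^{j+1}$ are Zariski dense in
$L_\C^{j+1}$, so we can choose a lift which is general over $\C$. It defines flat local
complete intersections $Z\supset Z_0$ over $\mathcal O$, of relative dimensions $e$ and $e-1$.

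We use two facts about perverse sheaves over a trait \cite[\S2]{I}. The constant sheaf on a
flat local complete intersection of relative dimension $e$ is perverse after a shift by
$e+1$. Direct image with compact supports under an affine morphism is left t-exact (Gabber).
By \eqref{triangle}, $h_0^*\cK[e+1]$ is perverse on $Z$. So the direct image with compact
supports $M$ of $h_0^*\cK$ on $\operatorname{Spec}\mathcal O$ satisfies $H^e(i^!M)=0$, where
$i$ is the closed point. Thus specialization is injective in degree $e$:
\[h_c^e(Z_{\bar k},h_0^*\cK)\le h_c^e(Z_\C,h_0^*\cK).\]
By Lemma \ref{lefschetz} and (F1), the cohomology over $\C$ is concentrated in degree $e$.
The stalk of $\cK$ at $0$ has Euler characteristic zero, so the right side equals
$(-1)^e\chi(Z_\C-Z_{0,\C})$. We conclude by Lemma \ref{euler}.
\end{proof}

\subsection{}\label{lift}
Let $G_{\mathbb Z}$ be the split reductive group scheme with the root datum of $G_{\bar k}$.
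For a field $\kappa$, let $L^\Delta_\kappa\subset\kappa[G_\kappa]$ be the span of the matrix
coefficients of all representations with weights in $\Delta_\infty$. The dominant weights in
$\Delta_\infty$ form a finite saturated set. By Donkin \cite[\S\S2--3]{Do}, there is a free
submodule $L^\Delta_{\mathbb Z}\subset\mathbb Z[G_{\mathbb Z}]$ of finite rank with
$L^\Delta_\kappa=L^\Delta_{\mathbb Z}\otimes\kappa$ for all $\kappa$.

Let $\rho_\Delta:G_\C\to\mathrm{GL}(V_\Delta)$ be the sum of the irreducible representations
with highest weight in $\Delta_\infty$. Its matrix coefficients span $L^\Delta_\C$, and its
kernel is finite because $\Delta_\infty$ has full dimension. Kazarnovskii's theorem \cite{Kz}
says that $d$ general elements of $L_\C^\Delta$ have exactly $\Vol$ common zeros in $G_\C$.

\begin{proof}[Proof of Theorem \ref{betti}]
Apply Proposition \ref{general} to $X=G_{\mathcal O}$,
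$L=L_{\mathbb Z}^\Delta\otimes\mathcal O$, $\phi=\det\rho_\Delta$ and a basis of invariant
vector fields. The space $L_{\bar k}$ contains every $f_A$. In particular $l$ is quasi-finite
on the special fiber. The map $(l,\phi)$ is finite because $G_\C\to\mathrm{GL}(V_\Delta)$ is
finite.
\end{proof}

\section{Calculations at infinity}\label{s2}

The assertions in Sections \ref{s2}--\ref{s4} can be checked after a finite extension of
scalars, and we argue over $\bar k$. The endomorphism $F$ and the group $G(k)$ stay fixed.

An object $\cF\in D(Y)$ is \emph{clean} along a closed subset $i:D\hookrightarrow Y$ if
$i^*\cF=i^!\cF=0$. Equivalently, $\cF$ is both the $!$-extension and the $*$-extension of its
restriction to $Y-D$. Cleanness passes to closed subsets of $D$ and to direct summands. It can
be checked after a smooth surjective pullback. If $a$ is proper and $\cF$ is clean along
$a^{-1}(D)$, then $a_*\cF$ is clean along $D$.

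The following criterion rests on the cleanness of $\cL(z/t)$ along $t=0$, due to Katz and
Laumon \cite{KL} in the $\ell$-adic case. We use the known device of deducing it from Fourier
inversion, which works in both theories. Detecting ramification by small displacements is in
the spirit of the dilatations of Abbes and Saito, see \cite{S}.

\begin{lem}\label{clean}
Let $U\subset Y$ be open, let $\cF\in D(U)$, and let $\bar\cF$ be its extension by zero. Let
$t$ be a function on $Y$ which is invertible on $U$, let $D\subset\{t=0\}$ be closed, and let
$y_0\in D$. Suppose given an open neighborhood $\Omega$ of $(0,y_0)$ in $\A^1_z\times Y$, a
unit $u$ on $\Omega$, and a morphism $a:\Omega\to Y$ such that
\[a(0,y)=y,\qquad a^{-1}(U)=\pr^{-1}(U),\qquad a^{-1}(D)=\pr^{-1}(D),\]
and $a^*\cF\cong\pr^*\cF\otimes\cL(zu/t)$ on $\pr^{-1}(U)$. Then $\bar\cF$ is clean along $D$
on a neighborhood of $y_0$ which depends only on $\Omega$, $a$ and $u$.
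\end{lem}

\begin{proof}
Let $\mathcal G$ be the extension by zero of $\pr^*\cF\otimes\cL(z/t)$ to $\A^1\times Y$. Up
to a shift, it is the relative Fourier transform of the $!$-image of $\cF$ under
$y\mapsto(1/t(y),y)$. This image is supported on the closed set $\{z't=1\}$, which is disjoint
from $\{t=0\}$. The equivalence $\mathfrak F$ and its inverse preserve the objects supported
on $\{t=0\}$. So there is no nonzero morphism from such an object to $\mathcal G$. Hence
$\mathcal G$ is clean along $\{t=0\}$.

The map $b(z,y)=(zu,y)$ is \'etale along $z=0$. So is $(z,y)\mapsto(z,a(z,y))$, since it is a
morphism of flat $\A^1$-schemes inducing the identity over $0$. After shrinking $\Omega$, the
map $b$ is \'etale and $a$ is smooth. By hypothesis $a^*\bar\cF\cong b^*\mathcal G$, which is
clean along $a^{-1}(D)$. So $\bar\cF$ is clean along $D$ on $a(\Omega)$.
\end{proof}

\subsection{Arcs}\label{arcs}
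Put $O=\bar k[[\varpi]]$. Given a dense open subset $U\subset Y$, an \emph{arc at $y_0\in Y$}
is a morphism $\operatorname{Spec}O\to Y$ sending the closed point to $y_0$ and the generic
point into $U$. If $Y$ is normal, a function on $U$ which has order $\geq0$ along every arc at
$y_0$ is regular at $y_0$. Indeed, otherwise a polar divisor passes through $y_0$. Then the
closure of the graph contains $(y_0,\infty)$, and a curve through this point which meets the
graph gives an arc of negative order.

By the Cartan decomposition, any $g\in G(O[1/\varpi])$ can be written as
$g=g_1\mu(\varpi)^{-1}g_2$, with $g_1,g_2\in G(O)$ and $\mu$ a cocharacter of $T$. We say that
$g$ has type $\mu$. For a finite set or polytope $\Sigma\subset\Lambda_{\mathbb R}$, put
\[|\mu|_\Sigma=\max\{\langle\lambda,\mu\rangle:\lambda\in\Sigma\cup\{0\}\}.\]
In a representation with set of weights $\Sigma$, the order of the pole of $g$ is
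$|\mu|_\Sigma$.

If $|\mu|_{\Delta_\infty}>0$, the leading coefficient of $\iota(g)$ is
$\iota(g_1(0))e(\tau)\iota(g_2(0))$. Here $\tau$ is the face on which $\mu$ is maximal, and
$0\notin\tau$. Every face not containing $0$ occurs in this way. Call the nonzero multiples of
these leading coefficients the \emph{vectors at infinity}. They represent exactly the points of
$\overline{\iota(G)}\cap\infty\subset\PP$. Since this set is proper, $\Vg$ is open.

\begin{lem}\label{conj}
Let $g$ have type $\mu$, and let $\gamma\in G'(O)$ satisfy $\gamma\equiv1\bmod\varpi^n$, where
$n>|\mu|_{R'}$. Then $g\gamma g^{-1}\in G'(O)$ and
$g\gamma g^{-1}\equiv1\bmod\varpi^{n-|\mu|_{R'}}$.
\end{lem}

\begin{proof}
The group $G(O)$ normalizes the congruence subgroups of $G'(O)$, so we may take
$g=\mu(\varpi)^{-1}$. The element $\gamma$ lies in the big cell of $G'$. Its torus component is
$1$ modulo $\varpi^n$, and its root coordinates $x_\alpha$ $(\alpha\in R')$ lie in $\varpi^nO$.
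Conjugation fixes the torus component and multiplies $x_\alpha$ by
$\varpi^{-\langle\alpha,\mu\rangle}$.
\end{proof}

\begin{lem}\label{direction}
Let $A$ be nondegenerate and let $v_0$ be a vector at infinity. There is a morphism $\gamma$
from a neighborhood of $0\in\A^1$ to $G$, with $\gamma(0)=1$, for which one of the following
holds.
\begin{enumerate}
\item[(a)] $\langle A,\iota(\gamma(z))v_0\rangle$ has nonzero derivative at $0$.
\item[(b)] $\langle A,v_0\iota(\gamma(z))\rangle$ has nonzero derivative at $0$, and $\gamma$
has values in $G'$.
\item[(c)] $\langle A,v_0\iota(\gamma(z))\rangle$ has nonzero derivative at $0$, and $\gamma$
has values in $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $v_0=\iota(g_1)e(\tau)\iota(g_2)$. The Lie algebra of $G$ is spanned by the
tangent vectors of the curves $\mu(1+z)$ in $T$ and of the root subgroups $x_\alpha(z)$. If the
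partial differential of $f_{\tau,A}$ in the first variable is nonzero at $(g_1,g_2)$, we get
(a). Otherwise, the derivative along $z\mapsto(g_1,\gamma_0(z)g_2)$ is nonzero for one of
these curves $\gamma_0$. This curve cannot lie in $T$, since $\iota(T)$ commutes with
$e(\tau)$. So $\gamma_0=x_\alpha$, and $\gamma=g_2^{-1}x_\alpha g_2$ satisfies (b) or (c),
according as $\alpha\in R'$ or not.
\end{proof}

\section{Calculations on twisted hypergeometric modules}\label{s3}

In this section we assume the hypotheses of Theorem \ref{main}. Since
$\wp(xh^{-1})=h\wp(x)F(h)^{-1}$, the object $E_\sigma$ is equivariant under
$g\mapsto hgF(h)^{-1}$. It is also pulled back from $G/G_0$, because
$(G/G_0)(k)=G(k)/G_0(k)$ by Lang's theorem.

\begin{prop}\label{langclean}
Let $A:S\to\Vg$ be a morphism, $\lambda$ a function on $S$, and $\cB\in D(S_\lambda)$, where
$S_\lambda=\{\lambda\ne0\}$. Let $\cF\in D(\PP\times S)$ be the $!$-image of
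$(E_\sigma\boxtimes\cB)\otimes\cL(f_A/\lambda)$ from $G\times S_\lambda$. On a neighborhood of
$\infty\times S$ which does not depend on $\cB$, the object $\cF$ is clean along
$(\infty\times S)\cup\{\lambda=0\}$.
\end{prop}

\begin{proof}
Choose an integer $m\geq1$ such that $M:=qm+1\le c(q-1)m$. Let $Y$ be the normalization of
$\A^1\times\V$ in $\Gm\times G$ with respect to the map
\[(w,g)\mapsto(w,v),\qquad v=w^M\iota(g),\]
with the preimage of the origin removed. Then $Y$ is normal and contains $\Gm\times G$ as a
dense open subset. The group $G\times G$ acts on $Y$ and fixes $w$.

The map $(w^M,v):Y\to(\A^1\times\V)-\{0\}$ is finite, and its target is a $\Gm$-torsor over
$\PP$. Let $\cF'$ be the extension by zero to $Y\times S$ of the pullback of
$(E_\sigma\boxtimes\cB)\otimes\cL(f_A/\lambda)$ to $\Gm\times G\times S_\lambda$. Since
$w\mapsto w^M$ is finite \'etale on $\Gm$, the direct image of $\cF'$ contains the pullback of
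$\cF$ as a direct summand. So it suffices to show that $\cF'$ is clean along $\{w\lambda=0\}$
near each point $(y_0,s_0)$ with $w(y_0)=0$, uniformly in $\cB$.

We have $v(y_0)\ne0$. Along an arc at $y_0$, the type $\mu$ of $g$ therefore satisfies
\begin{equation}\label{ineq}
|\mu|_{\Delta_\infty}=M\ord w>0,\qquad
|\mu|_{R'}\le c^{-1}|\mu|_{\Delta_\infty}\le(q-1)m\ord w.
\end{equation}
Thus $v(y_0)$ is a vector at infinity. Apply Lemma \ref{direction} to $A(s_0)$ and $v(y_0)$.
Put $\epsilon=w^{qm}$, and in the three cases define
\begin{align*}
\text{(a)}\quad&a(z,y)=hyF(h)^{-1},&&h=\gamma(\epsilon z),\\
\text{(b)}\quad&a(z,y)=hyF(h)^{-1},&&h=g\gamma(\epsilon z)g^{-1},\\
\text{(c)}\quad&a(z,y)=y\gamma(\epsilon z).
\end{align*}
In case (b), Lemma \ref{conj} and \eqref{ineq} show that, along every arc at $(0,y_0)$ on which
$z\neq0$, the element $h$ is integral and congruent to $1$ modulo $w^mz$. By \ref{arcs}, both
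$h$ and $(\iota(h^{-1})-1)/(w^mz)$ are regular near $(0,y_0)$. This is clear in case (a).
Since $\iota$ is defined over $k$, the endomorphism $F$ raises matrix entries to the $q$-th
power. So in both cases
\[\iota(F(h)^{-1})\equiv1\bmod\epsilon z^q.\]
In case (b) we have $hg=g\gamma(\epsilon z)$. Hence, modulo $\epsilon z^2$, the function
$v\circ a$ equals $\iota(\gamma(\epsilon z))v$ in case (a), and $v\iota(\gamma(\epsilon z))$ in
cases (b) and (c). It follows that
\[\langle A,v\circ a\rangle=\langle A,v\rangle+\epsilon zu,\]
where $u$ is regular and $u(0,y_0,s_0)$ is the nonzero derivative in Lemma \ref{direction}.

Since $f_A=\langle A,v\rangle/(\epsilon w)$, the map $a$ changes $f_A/\lambda$ by
$zu/(w\lambda)$. In all three cases $a^*E_\sigma\cong\pr^*E_\sigma$. Now apply Lemma
\ref{clean} to $a\times\mathrm{id}_S$ with $t=w\lambda$.
\end{proof}

\begin{prop}\label{smooth}
The module $\Hyp_!(\sigma)$ is smooth on $\Vg$.
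\end{prop}

\begin{proof}
Let $A:S\to\Vg$ be a morphism, and put $\cH=A^*\Hyp_!(\sigma)$. For $\cB\in D(S)$, consider
$\mathcal P_\cB=(\iota_!E_\sigma\boxtimes\cB)\otimes\cL(\langle A,-\rangle)$ on $\V\times S$.
By base change, the projection formula and Proposition \ref{langclean} with $\lambda=1$, we
have, up to a shift,
\[\cH\otimes\cB\cong\pr_!\mathcal P_\cB\cong\pr_*\mathcal P_\cB.\]
Let $j:S'\hookrightarrow S$ be open, with closed complement $i$. The functor
$\cB\mapsto\pr_*\mathcal P_\cB$ commutes with $j_*$, by the K\"unneth formula and the
smoothness of $\cL$. So for every $\cB'\in D(S')$, the object $\cH\otimes j_*\cB'$ is a
$*$-extension from $S'$. Thus the natural map
\[i^*\cH\otimes i^*j_*\cB'\to i^*j_*(j^*\cH\otimes\cB')\]
is an isomorphism.

Take for $S$ a model of a trait. Nearby cycles are the filtered colimit of the right side,
where $\cB'$ runs over direct images from finite covers of the constant sheaf or, in the
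$p$-adic case, of the logarithm objects \cite[\S1]{A2}. For the unit object this colimit is
the unit. So $i^*\cH$ maps isomorphically to the nearby cycles of $\cH$, and (F3) applies.
\end{proof}

\begin{prop}\label{rank}
Suppose that $\Vg\ne\emptyset$. The rank $r(\sigma)$ of $\Hyp_!(\sigma)$ on $\Vg$ equals
$r(1)\dim\sigma$.
\end{prop}

\begin{proof}
At a closed point $A$ of $\Vg$, the cohomology is concentrated in one degree. By the trace
formulas, $r(\sigma)$ is the degree of the polynomial
$L(E_\sigma\otimes\cL(f_A),t)^{\pm1}$. So it is the same in both theories, and we work
$\ell$-adically. Put $H=G/G_0$ and $\Gamma=H(k)$. Let $Z$ be the kernel of
$\Gamma\to H_{\mathrm{ad}}(k)$. It is central, of order prime to $p$.

First assume that $\sigma$ is trivial on $Z$. Let $Y_1$ be the normalization of $\V$ in $G$.
Along an arc in $Y_1$ we have $|\mu|_{\Delta_\infty}=0$, hence $|\mu|_{R'}=0$. So $\mu$ has
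trivial image in $H_{\mathrm{ad}}$. By \ref{arcs}, the map $G\to H_{\mathrm{ad}}$ extends to
$Y_1$. The representation $\sigma$ is a direct summand of one restricted from
$H_{\mathrm{ad}}(k)$. Therefore $E_\sigma$ extends to a lisse sheaf $\tilde E_\sigma$ on $Y_1$.

We now use stationary phase, as in \cite{La}. Fix $A\in\Vg(\bar k)$. Let
$\Psi_\sigma\in D(\PP)$ be the nearby cycles at $\lambda=0$ of the $!$-image of
$E_\sigma\otimes\cL(f_A/\lambda)$ in $\PP\times\Gm$. Since $A/\lambda\in\Vg$ for
$\lambda\ne0$, the total dimension of $H^*(\PP,\Psi_\sigma)$ is $r(\sigma)$. Apply Proposition
\ref{langclean} with $S=\A^1_\lambda$, letting $\cB$ run over direct images from finite covers.
It shows that $\Psi_\sigma$ vanishes on a neighborhood of $\infty$. Its support is then proper
and affine, hence finite. Over $\V$, it is the direct image of the corresponding nearby cycles
$\Psi'_\sigma$ on $Y_1$, and $\Psi'_\sigma=\tilde E_\sigma\otimes\Psi'_1$. Adding the
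dimensions of the stalks gives $r(\sigma)=r(1)\dim\sigma$.

For general $\sigma$, let $\tilde G\to G$ be the pullback of the Lang torsor of $H$. Let
$\theta$ be the character of $\Gamma$ on the virtual representation
$H^*_c(\tilde G,\cL(f_A))$. The number $(-1)^dr(\sigma)$ is the scalar product of $\theta$ with
the character of the dual of $\sigma$. So we must show that $\theta(\gamma)=0$ for
$\gamma\ne1$.

By \cite[Theorem 3.2]{DeL}, an automorphism of finite order of a variety has trace zero on
$H_c^*$ if its prime-to-$p$ part has no fixed point. Applying this to the Artin--Schreier
cover of $\tilde G$ defined by $f_A$, we get $\theta(\gamma)=0$ unless $\gamma$ has $p$-power
order. Now let $\gamma\ne1$ have $p$-power order. Then $\gamma\notin Z$, so the first case
gives $\sum_{\zeta\in Z}\theta(\zeta\gamma)=0$. The terms with $\zeta\ne1$ vanish, and hence
$\theta(\gamma)=0$.
\end{proof}

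\begin{proof}[Proof of Theorem \ref{main}]
For $\Hyp_!(\sigma)$, combine Propositions \ref{smooth} and \ref{rank} with the case $j=0$ of
Theorem \ref{betti}. By (F2), up to a twist and the substitution $A\mapsto-A$, the module
$\Hyp_+(\sigma)$ is the dual of $\Hyp_!(\sigma^\vee)$.
\end{proof}

\section{Convolution with arbitrary coefficients}\label{s4}

An arbitrary coefficient has no equivariance. We therefore move the outer variable of the
convolution instead.

\begin{lem}\label{aux}
Under the hypothesis of Theorem \ref{second}, there is a representation
$\iota':G\to\mathrm{GL}(V')$ with finite kernel whose set of weights $\Sigma$ has the following
property: if $|\mu|_\Sigma>0$, then $|\mu|_{\Delta_\infty}>|\mu|_{R'}$.
\end{lem}

\begin{proof}
The set of $\chi$ such that $\chi+(R'\cup\{0\})$ lies in the interior of $\Delta_\infty$ is
nonempty, open, convex and $W$-stable. So it contains a rational $W$-invariant point $\chi$.
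For a sufficiently large and divisible $n$, the multiple $n\chi$ is a character of $G$ and
\[\chi+n^{-1}\Delta_\infty+(R'\cup\{0\})\subset\Delta_\infty.\]
Take $\iota'=(n\chi)\otimes(1\oplus\bigoplus_j\rho_j)$. If $|\mu|_\Sigma>0$, then
$|\mu|_{\Delta_\infty}\ge n^{-1}|\mu|_\Sigma+|\mu|_{R'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(i)]
Let $\mathcal E$ be a module on $X$. On $G\times G\times X$, with coordinates $(x,y,\xi)$,
consider the module
\[\cF=\cL(f_A(xy))\otimes b^*\mathcal E[2d],\qquad b(x,y,\xi)=y^{-1}\xi.\]
By base change, $\mathrm{act}^*C_A(\mathcal E)[d]\cong\pr_{13!}\cF$. The functor
$\mathrm{act}^*[d]$ is t-exact and conservative. So it suffices to show that $\pr_{13!}\cF$ is
a module.

Consider the representations $\iota$, $\iota'$ and $\mathrm{Lie}\,G'$. Each maps $G$ to the
projective completion of a space of matrices. Let $\bar G$ be the normalization in $G$ of the
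product of these three projective spaces. It is a normal $G\times G$-equivariant
compactification of $G$. Let $D$, $D'$, $D''$ be the pullbacks of the three hyperplanes at
infinity. Along an arc of type $\mu$, they have orders $|\mu|_{\Delta_\infty}$, $|\mu|_\Sigma$
and $|\mu|_{R'}$.

We claim that the extension by zero of $\cF$ to $G\times\bar G\times X$ is clean along
$G\times D'\times X$. Let $(x_0,y_0,\xi_0)$ be a point of this set. Let $s$ and $\epsilon$ be
local equations at $y_0$ for $D$ and $D''$. By Lemma \ref{aux} and \ref{arcs}, the function
$t=s/\epsilon$ is regular near $y_0$ and vanishes on $D'$. The matrix $v=s\,\iota(y)$ is regular
near $y_0$. Since $s(y_0)=0$, its value $v(y_0)$ is a vector at infinity. Apply Lemma
\ref{direction} to $A\iota(x_0)$ and $v(y_0)$. In the three cases, let $a(z,x,y,\xi)$ be
\[\text{(a)}\ \ (x\gamma(\epsilon z),y,\xi),\qquad
\text{(b)}\ \ (xy\gamma(\epsilon z)y^{-1},y,\xi),\qquad
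\text{(c)}\ \ (x,y\gamma(\epsilon z),\xi).\]
In case (b), this map is regular near $(0,x_0,y_0,\xi_0)$ by Lemma \ref{conj} and \ref{arcs}.
In each case $a$ preserves $y^{-1}\xi$, as $G_0$ acts trivially on $X$. Moreover, $a$ changes
$f_A(xy)=\langle A\iota(x),v\rangle/s$ by $\epsilon zu/s=zu/t$. Here $u$ is regular, and its
value at $(0,x_0,y_0,\xi_0)$ is the nonzero derivative in Lemma \ref{direction}. The claim
follows from Lemma \ref{clean}.

Put $\mathcal P=(\mathrm{id}\times\iota'\times\mathrm{id})_!\cF$. By (F1), it is a module on
$G\times\mathrm{End}(V')\times X$. The variety $\bar G$ is proper over the projective
completion of $\mathrm{End}(V')$. So the claim shows that the extension by zero of
$\mathcal P$ is clean along the hyperplane at infinity. Therefore
\[\pr_{13!}\cF\cong\pr_{13!}\mathcal P\cong\pr_{13*}\mathcal P.\]
By (F1), the second object lies in degrees $\ge0$ and the third in degrees $\le0$.
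\end{proof}

\section{Application: Matrix-valued exponential sums}\label{s5}

We prove Theorem \ref{second}(ii) by the moment method, in the $\ell$-adic theory. The field
$k$ is fixed, and the order of the moment tends to infinity. For $m\ge1$, put
\[X_m=\{(g_1,\dots,g_{2m})\in G^{2m}:g_1g_2^{-1}\cdots g_{2m-1}g_{2m}^{-1}\in G_0\},\qquad
\Phi_m=\sum_{i=1}^{2m}(-1)^{i-1}f_A(g_i).\]
Partial products identify $X_m$ with $G^{2m-1}\times G_0$. Its dimension $n$ satisfies
$0\le2md-n\le d$.

\begin{lem}\label{vanish}
We have $H^a_c(X_{m,\bar k},\cL(\Phi_m))=0$ unless $n\le a\le2md$.
\end{lem}

\begin{proof}
The lower bound is (F1). The function $-f_A(g^{-1})$ is the Laurent polynomial attached to
$\check A=-{}^tA$ and the dual representations. Their polytope is $-\Delta_\infty$, and
$f_{-\tau,\check A}(g,h)=-f_{\tau,A}(h^{-1},g^{-1})$. So $\check A$ also satisfies the
hypotheses of Theorem \ref{second}. Let $\delta$ be the skyscraper sheaf at the identity of
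$G/G_0$. By part (i) of that theorem, $(C_AC_{\check A})^m(\delta)$ is perverse, so its stalks
lie in degrees $\le0$. Its stalk at the identity is
$R\Gamma_c(X_{m,\bar k},\cL(\Phi_m))[2md]$.
\end{proof}

\begin{lem}\label{growth}
There is a constant $C$, independent of $m$, such that for all $j\ge0$
\[h_c^{n+j}(X_{m,\bar k},\cL(\Phi_m))\le\binom nj(Cm)^d\,\Vol^{2m}.\]
\end{lem}

\begin{proof}
We use the notation of \ref{lift}. The group $G_{0,\bar k}$ is the derived group of a standard
Levi subgroup, so it lifts to a smooth subgroup of $G_{\mathcal O}$. This gives a smooth affine
lift of $X_{m,\bar k}$. Let $L$ be the sum of the pullbacks of
$L^\Delta_{\mathbb Z}\otimes\mathcal O$ under the $2m$ projections, and let
$\phi=\prod_i\det\rho_\Delta(g_i)$. The group $G^{2m-1}\times G_0$ acts simply transitively on
$X_m$ by
\[g_i^{\pm1}\mapsto h_{i-1}g_i^{\pm1}h_i^{-1},\qquad h_0=1,\]
with the signs in the definition of $X_m$. This action preserves $L_\C$ and the line $\C\phi$.
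So its Lie algebra supplies the vector fields required in \ref{data}. The finiteness
conditions hold because $X_m$ is closed in $G^{2m}$. By Proposition \ref{general}, it remains
to bound $\deg L$.

We work over $\C$. Let $\kappa$ be the order of $\ker\rho_\Delta$, and let $Y$ be the closure
of $\rho_\Delta(G)$ in $\mathrm{End}(V_\Delta)$. Then $\Vol=\kappa\deg Y$. Choose equations for
$\rho_\Delta(G_0)$ in $\mathrm{GL}(V_\Delta)$, substitute $v_1v_2^{-1}\cdots v_{2m}^{-1}$ in
them, and clear the determinants. We obtain polynomials of degree at most $Cm$, with $C\geq 1$
independent of $m$. Their zero set in $\rho_\Delta(G)^{2m}$ is the image of $X_m$.

So the closure of this image, which has codimension $d'\le d$ in $Y^{2m}$, is a component of
the intersection of $Y^{2m}$ with $d'$ general linear combinations of these polynomials. The
affine variety $Y^{2m}$ has degree $(\deg Y)^{2m}$. By B\'ezout's theorem, the image has degree
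at most $(Cm)^d(\deg Y)^{2m}$. The map from $X_m$ to its image has degree at most
$\kappa^{2m}$. Hence $\deg L\le(Cm)^d\Vol^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(ii)]
It suffices to treat the regular representation $\sigma$ of $\Gamma=G(k)/G_0(k)$. Put
$Q=\Hyp(A,\sigma)$. Then
\[\|Q\|^{2m}\le\Tr\big((QQ^*)^m\big)=|\Gamma|\sum_{x\in X_m(k)}\psi(\Phi_m(x)).\]
By \cite[3.3.1]{D}, the eigenvalues of Frobenius on $H^a_c(X_{m,\bar k},\cL(\Phi_m))$ have
absolute value at most $q^{a/2}$. The trace formula and Lemmas \ref{vanish} and \ref{growth}
give
\[\|Q\|^{2m}\le|\Gamma|\,(d+1)(2md)^d(Cm)^d\;\Vol^{2m}q^{md}.\]
Take $2m$-th roots and let $m\to\infty$.
\end{proof}

\appendix
\section{A nondegenerate Laurent polynomial with a thin polytope}

\subsection{}
Let $q\ge5$ be odd. Take $G=\mathrm{SL}_2\times\Gm^2$ and $\rho_i(g,t_1,t_2)=t_ig$ for
$i=1,2$. Then $d=5$. The polytope $\Delta_\infty$ is the convex hull of $0$ and the four points
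$\pm\omega+e_i$, and $R=\{\pm2\omega\}$. The interior of $\Delta_\infty$ contains a translate
of $cR\cup\{0\}$ for every $0\le c<1/2$. For a matrix $x$, put $l_1(x)=x_{12}+x_{21}$ and
$l_2(x)=x_{12}-x_{21}$. Consider
\[f_A=t_1l_1(g)+t_2l_2(g).\]
Let $\sigma$ be the regular representation of $\mathrm{SL}_2(k)$, with $(k^*)^2$ acting
trivially.

\begin{prop}
The point $A$ is nondegenerate. However, $\|\Hyp(A,\sigma)\|\ge(q-1)^3$, which is not
$O(q^{d/2})$, and $\Hyp_!(\sigma)$ is not smooth at $A$.
\end{prop}

\begin{proof}
A vector at infinity has the form $(u_1x,u_2x)$, with $x\ne0$ and $(u_1,u_2)\ne0$. Suppose that
it comes from a critical point. Differentiation along $\Gm^2$ gives
$u_1l_1(x)=u_2l_2(x)=0$. Differentiation along $\mathrm{SL}_2$ then shows that the nonzero
linear form $u_1l_1+u_2l_2$ kills $\mathfrak{gl}_2x+x\,\mathfrak{gl}_2$. So $x$ has rank one,
and this form is proportional to the differential of $\det$ at $x$. This forces
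$x_{11}=x_{22}=0$. Then exactly one of $x_{12},x_{21}$ is nonzero. Hence $l_1(x)l_2(x)\ne0$
and $u_1=u_2=0$, a contradiction.

The common zero set of $l_1$ and $l_2$ in $\mathrm{SL}_2$ is the diagonal torus $T_1$. Let
$\eta$ be the indicator function of $T_1(k)$, normalized to have length $1$. The matrix
coefficient $(\sigma(g)\eta,\eta)$ is $1$ for $g\in T_1(k)$ and $0$ otherwise. So
$(\Hyp(A,\sigma)\eta,\eta)=(q-1)^3$.

Finally, put $\mathcal N=\cL(t_1l_1\circ\wp+t_2l_2\circ\wp)$ on $\mathrm{SL}_2\times\A^2$.
Smoothness at $A$ would force $H_c^6(\mathrm{SL}_2\times\Gm^2,\mathcal N)=0$. Integrating over
$t_1$ and $t_2$, we find
\[h_c^6(\mathrm{SL}_2\times\A^2,\mathcal N)=h_c^2(\wp^{-1}(T_1))=q(q+1).\]
In the same way, $h_c^6(\{t_2=0\},\mathcal N)$ is the number of irreducible components of the
surface $\{l_1\circ\wp=0\}$. This is at most $2(q+1)$ by B\'ezout's theorem. The same holds for
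$\{t_1=0\}$. Since $H^5_c(\mathrm{SL}_2)=0$, the Mayer--Vietoris sequence gives
\[h^6_c(\{t_1t_2=0\},\mathcal N)\le4(q+1)<q(q+1).\]
By excision, $H_c^6(\mathrm{SL}_2\times\Gm^2,\mathcal N)\ne0$.
\end{proof}

\begin{thebibliography}{FLWZ}
\bibitem[A1]{A1} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of
crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).
\bibitem[A2]{A2} T. Abe, \emph{Around the nearby cycle functor for arithmetic
$\mathscr D$-modules}, Nagoya Math. J. 236 (2019).
\bibitem[AC]{AC} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J.
Math. 140 (2018).
\bibitem[AS]{AS} A. Adolphson and S. Sperber, \emph{Twisted exponential sums and Newton
polyhedra}, J. reine angew. Math. 443 (1993).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers},
Ast\'erisque 100 (1982).
\bibitem[D]{D} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
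\bibitem[DeL]{DeL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over
finite fields}, Ann. of Math. 103 (1976).
\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection
cohomology, and Newton polyhedra}, Invent. Math. 106 (1991).
\bibitem[Do]{Do} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104
(1986).
\bibitem[FL]{FL} L. Fu and X. Li, \emph{Hypergeometric $\mathcal D$-modules and exponential
sums for reductive groups}, arXiv:2411.11215.
\bibitem[FLL]{FLL} L. Fu, X. Li and C. Liu, \emph{Arithmetic hypergeometric
$\mathcal D$-modules and exponential sums on reductive groups}, arXiv:2608.00470.
\bibitem[FLWZ]{FLWZ} L. Fu, P. Li, D. Wan and H. Zhang, \emph{$p$-adic GKZ hypergeometric
complex}, Math. Ann. 387 (2023).
\bibitem[Ful]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[H]{H} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos.
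Math. 149 (2013).
\bibitem[I]{I} L. Illusie, \emph{Perversit\'e et variation}, Manuscripta Math. 112 (2003).
\bibitem[Ka]{Ka} N. Katz, \emph{Affine cohomological transforms, perversity, and monodromy},
J. Amer. Math. Soc. 6 (1993).
\bibitem[KL]{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes
exponentielles}, Publ. Math. IH\'ES 62 (1985).
\bibitem[Kz]{Kz} B. Kazarnovskii, \emph{Newton polyhedra and the Bezout formula for
matrix-valued functions of finite-dimensional representations}, Funct. Anal. Appl. 21 (1987).
\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem[LL]{LL} X. Li and C. Liu, \emph{$p$-adic hypergeometric
$\mathscr D^\dagger(\infty)$-module and exponential sums on reductive groups},
arXiv:2512.11302.
\bibitem[S]{S} T. Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic
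sheaf}, J. Inst. Math. Jussieu 8 (2009).
\bibitem[SGA]{SGA} P. Deligne et al., \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture
Notes in Math. 569, Springer, 1977.
\bibitem[W]{W} J. Wang, \emph{A new Fourier transform}, Math. Res. Lett. 22 (2015).
\bibitem[WZ]{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential
sums}, arXiv:2501.12623.
\end{thebibliography}

\end{document}
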